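\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\cG}{{\mathscr G}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\Gal}{\mathrm{G}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\Norm}{\mathrm{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Hasse principle for stable sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
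We give a short proof of Ivanov's Hasse principle for stable sets of primes in number fields. Modulo $(g-1)A$, a cocycle with values in a finite Galois module $A$ is a homomorphism on an open subgroup containing $g$. If the cocycle is locally trivial, one comparison of densities forces this homomorphism to vanish. This treats all modules at once, and no Chebotarev-type lemma on decomposition groups is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Ivanov's article \cite{Iv}. That theorem extends a classical Hasse principle for sets of primes of density one (cf.\ \cite{NSW} Chapter IX, \S1) to \emph{stable} sets, whose density may be arbitrarily small. In \cite{Iv} it is the starting point for the Grunwald-Wang theorem, Riemann's existence theorem and the $K(\pi,1)$-property for such sets.

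Roughly, a field $L$ is \emph{$\lambda$-stabilizing} for a set of primes $T$ in an extension $\cL/K$ if the density of some subset of $T$ stays positive and varies by a factor less than $\lambda$ over the number fields between $L$ and $\cL$ (cf.\ Definition \ref{def:stable}). Write $\Sha^1$ for the group of classes which are locally trivial at a given set of primes, $\coh^1_{\ast}$ for the group of classes which are trivial on every cyclic subgroup, and $L(A)$ for the extension of $L$ cut out by a Galois module $A$. We prove the following statement, which is \cite{Iv} Theorem 4.1 in its full generality.

\begin{mainthm}[Ivanov]
Let $\cL$ be a Galois extension of a number field $K$, let $A \neq 0$ be a finite $\Gal_{\cL/K}$-module and let $p$ be the least prime dividing $\sharp A$. If $T$ is a set of primes of $K$ and $L$ is a $p$-stabilizing field for $T$ for $\cL/K$, then
\[ \Sha^1(\cL/L,T;A) \subseteq \coh^1_{\ast}(L(A)/L,A). \]
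Thus the left hand side vanishes whenever the right hand side does.
\end{mainthm}

The proof in \cite{Iv} uses an inflation-restriction sequence (Lemma 4.2 there) to cut the problem in two. Over $L(A)$ the module is trivial, so a locally trivial class defines an extension which is completely split in $T$, and stability forces this extension to be trivial. The larger part of the work concerns $L(A)/L$. Here one reduces to primary modules and to cyclic subgroups of prime power order (Lemma 4.3). One then shows that these subgroups are decomposition groups at $T$ (Lemma 4.4), using a formula for densities in terms of Frobenius classes and induced characters (Lemmas 2.2 and 2.3). The only later treatment known to us is that of Ivanov and Paladino, for the $p^n$-torsion of a commutative algebraic group (\cite{IP} Section 2.2). It rests on the same Lemma 4.4, together with a Sylow argument and inflation-restriction.

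Our observation is that the argument for trivial modules already proves the whole theorem, provided one applies it to the quotients $A/(g-1)A$, each over a suitable field. It then shows that a locally trivial cocycle $c$ satisfies
\[ c(g) \in (g-1)A \quad \text{for all } g \in \Gal_{\cL/L}. \]
This single condition says both that $c$ factors through $\Gal_{L(A)/L}$ and that $c$ is a coboundary on each cyclic subgroup. So the five lemmas just mentioned are no longer needed. We never have to find a prime with a prescribed decomposition group, and the only fact about densities that we use is the elementary Lemma \ref{lm:split}.

The ingredients themselves are known. The comparison of densities in a completely split extension, \eqref{eq:compare} below, is Ivanov's argument for trivial modules. The group $\coh^1_{\ast}$ appears in the work of Serre (\cite{Se} \S2) and Jannsen \cite{Ja}, and its description by $c(g) \in (g-1)A$ is that of the ``local conditions'' of Dvornicich and Zannier \cite{DZ}. Evaluating cocycles in $A/(g-1)A$ is also a standard device for Euler systems (cf.\ \cite{Ru} Chapter 5). What we add is the way in which they are combined.

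\subsection*{Outline of the article}

Section \ref{sec:densities} recalls Dirichlet density and stabilizing fields. Section \ref{sec:hasse} recalls the two cohomology groups and proves the theorem.

\subsection*{Notation}

We keep the notation of \cite{Iv}, and quote its results by their numbers in the arXiv version. The Galois group of $M/F$ is $\Gal_{M/F}$, and $\coh^1(M/F,A)$ stands for $\coh^1(\Gal_{M/F},A)$. Modules are discrete and cocycles are continuous. For a set $S$ of primes of $F$, the set of primes of $M$ above $S$ is $S_M$. The cardinality of a finite set $X$ is $\sharp X$.

\section{Densities and stable sets} \label{sec:densities}

\subsection{Warm-up: completely split primes}

The Dirichlet density of a set $S$ of primes of a number field $F$ is
\[ \delta_F(S) = \lim_{s \to 1^+} \frac{\sum_{\fp \in S} \Norm\fp^{-s}}{\log \frac{1}{s-1}}, \]
when this limit exists (cf.\ \cite{Ne} Chapter VII, \S13). Archimedean primes are left out of such sums. For a finite extension $M/F$ we abbreviate $\delta_M(S_M)$ to $\delta_M(S)$.

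\begin{lm} \label{lm:split}
If $S$ has a density and all its primes split completely in the finite extension $M/F$, then $\delta_M(S) = [M:F]\,\delta_F(S)$.
\end{lm}

\begin{proof}
Above each finite $\fp \in S$ lie exactly $[M:F]$ primes of $M$, all of norm $\Norm\fp$. Hence $\sum_{\fq \in S_M} \Norm\fq^{-s} = [M:F] \sum_{\fp \in S} \Norm\fp^{-s}$ for $s > 1$.
\end{proof}

\subsection{Stabilizing fields}

\begin{Def}[\cite{Iv} Definition 2.4] \label{def:stable}
Let $\cL$ be an algebraic extension of a number field $K$, let $T$ be a set of primes of $K$ and let $\lambda > 1$. A number field $L$ with $K \subseteq L \subseteq \cL$ is \textbf{$\lambda$-stabilizing} for $T$ for $\cL/K$ if there are $T_0 \subseteq T$ and $a \in (0,1]$ such that
\begin{equation} \label{eq:stable}
a \leq \delta_F(T_0) < \lambda a \quad \text{for every number field $F$ with } L \subseteq F \subseteq \cL.
\end{equation}
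The set $T$ is \textbf{$\lambda$-stable} for $\cL/K$ if such a field $L$ exists.
\end{Def}

\section{The Hasse principle} \label{sec:hasse}

\subsection{$\Sha^1$ and $\coh^1_{\ast}$: definitions}

Let $\cL$ be a Galois extension of a number field $L \supseteq K$, let $G := \Gal_{\cL/L}$, and let $A$ be a finite $G$-module. For a set $T$ of primes of $K$, the \textbf{Shafarevich-Tate group} is
\[ \Sha^1(\cL/L,T;A) := \ker\Big( \coh^1(G,A) \to \prod_{\fp \in T_L} \coh^1(\cG_{\fp},A) \Big), \]
where $\cG_{\fp}$ is the absolute Galois group of $L_{\fp}$. The image of $\cG_{\fp}$ in $G$ is the decomposition group $D_{\fP}$ of a chosen prime $\fP$ of $\cL$ above $\fp$. So the class of a cocycle $c \colon G \to A$ lies in $\Sha^1(\cL/L,T;A)$ if and only if for each $\fP \in T_{\cL}$ there is an $x_{\fP} \in A$ with
\begin{equation} \label{eq:local}
c(u) = (u-1)x_{\fP} \quad \text{for all } u \in D_{\fP}.
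\end{equation}
(The choice of $\fP$ above $\fp$ is irrelevant: if $x_{\fP}$ works for $\fP$ and $h \in G$, then $hx_{\fP} - c(h)$ works for $h\fP$.)

Let $L(A)$ be the fixed field of the kernel of the action of $G$ on $A$. The group $\coh^1_{\ast}(L(A)/L,A)$ consists of the classes in $\coh^1(L(A)/L,A)$ whose restriction to each cyclic subgroup of $\Gal_{L(A)/L}$ is zero. As usual, inflation identifies it with a subgroup of $\coh^1(G,A)$.

\subsection{The theorem and its proof}

\begin{thm}[Ivanov] \label{thm:main}
Let $\cL$ be a Galois extension of a number field $K$, let $A \neq 0$ be a finite $\Gal_{\cL/K}$-module and let $p$ be the least prime dividing $\sharp A$. If $T$ is a set of primes of $K$ and $L$ is a $p$-stabilizing field for $T$ for $\cL/K$, then
\[ \Sha^1(\cL/L,T;A) \subseteq \coh^1_{\ast}(L(A)/L,A). \]
Thus the left hand side vanishes whenever the right hand side does.
\end{thm}

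\begin{proof}
Let $c \colon G \to A$ be a cocycle whose class lies in $\Sha^1(\cL/L,T;A)$. Fix $g \in G$, let $\pi \colon A \to A/(g-1)A$ be the projection of abelian groups, and let
\[ U := \{ u \in G \colon \pi(ux) = \pi(x) \text{ for all } x \in A \} \]
be its stabilizer. This is an open subgroup of $G$ which contains $g$. Applying $\pi$ to $c(uv) = c(u) + uc(v)$ shows that $\phi := \pi \circ c|_U$ is a homomorphism. Applying $\pi$ to \eqref{eq:local} shows that $\phi$ vanishes on $U \cap D_{\fP}$ for all $\fP \in T_{\cL}$.

Let $F \subseteq M$ be the fixed fields of $U$ and of $\ker\phi$. Then $M/F$ is a Galois extension of number fields, and its degree $d = \sharp\phi(U)$ divides $\sharp A$. It is completely split in $T_F$, since $U \cap D_{\fP}$ is the decomposition group of $\fP$ over $F$. With $T_0$ and $a$ as in \eqref{eq:stable} for $\lambda = p$, Lemma \ref{lm:split} gives
\begin{equation} \label{eq:compare}
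da \leq d\,\delta_F(T_0) = \delta_M(T_0) < pa.
\end{equation}
The only divisor of $\sharp A$ less than $p$ is $1$. Hence $\phi = 0$, and in particular $\phi(g) = 0$. As $g$ was arbitrary,
\begin{equation} \label{eq:pointwise}
c(g) \in (g-1)A \quad \text{for all } g \in G.
\end{equation}

If $n \in G$ acts trivially on $A$, then \eqref{eq:pointwise} gives $c(n) = 0$, and so $c(gn) = c(g)$ for all $g \in G$. Thus $c$ is a cocycle on $\Gal_{L(A)/L}$. By \eqref{eq:pointwise} again, at any given element of this group $c$ agrees with some coboundary. Two cocycles which agree at an element agree at all its powers, so the class of $c$ lies in $\coh^1_{\ast}(L(A)/L,A)$.
\end{proof}

\begin{rems} \mbox{}
\begin{itemize}
\item[(i)] The proof involves only the densities which occur in Definition \ref{def:stable}. It does not use \cite{Iv} Convention 2.1, by which all intersections with Chebotarev sets are assumed to have a density.
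\item[(ii)] The argument applies to any stable set. Let $L$ be $\lambda$-stabilizing for an arbitrary $\lambda > 1$, and let $e$ be the least common multiple of the divisors of $\sharp A$ which are less than $\lambda$. Then \eqref{eq:compare} gives $d < \lambda$, so $e\phi = 0$ and the cocycle $ec$ satisfies \eqref{eq:pointwise}. Therefore
\[ e \cdot \Sha^1(\cL/L,T;A) \subseteq \coh^1_{\ast}(L(A)/L,A). \]
For $\lambda = p$ one has $e = 1$, which is Theorem \ref{thm:main}.
\end{itemize}
\end{rems}

\end{document}
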